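\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\vL}{\varLambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\Eig}{\operatorname{Eig}}
\newcommand{\exend}{\hfill$\Diamond$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

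\begin{document}

\title[Diffraction and cut-and-project sets]{Pure Point Diffraction and Cut-and-Project Sets for Typical Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C23, 37A20, 37A30, 43A60}
\keywords{Bragg peaks, pure point diffraction, Meyer sets, model sets, changes of shape, almost periodicity}

\begin{abstract}
A Delone set of finite local complexity in $\RR^d$ is built from finitely many bond vectors, which can be varied without changing the way they fit together. We show that, for typical bond vectors, an ergodic set of this kind has a Bragg peak away from the origin if and only if it lies in a Meyer set up to arbitrarily small density. It has pure point diffraction if and only if it is a cut-and-project set with a window of finite measure. Moreover, for typical bond vectors, Weyl almost periodicity forces the Meyer property, and generalized almost periodicity characterizes the regular model sets. No inflation or other hierarchical structure is assumed. These results are converses to theorems of Hof, Schlottmann and Strungaru, and they determine what remains true in a problem of Lagarias.
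\end{abstract}

\maketitle

\section*{Introduction}

This article is about the geometry of point sets that diffract. Bombieri and Taylor \cite{BT} asked which distributions of matter do so. Lenz, Spindeler and Strungaru \cite{LSS} answered in the language of harmonic analysis: pure point diffraction amounts to mean almost periodicity, and two natural strengthenings of it amount to Besicovitch and Weyl almost periodicity. Crystallography works with a geometric answer instead. It assumes that a structure with sharp peaks arises by cutting and projecting a lattice of higher dimension.

One half of the geometric answer is a theorem. Regular model sets have pure point diffraction \cite{Hof,Schl}, and Meyer sets have a relatively dense set of Bragg peaks \cite{Str}. Lagarias asked for the other half, namely whether a repetitive set of finite local complexity with pure point diffraction is a Meyer set \cite[Problem~4.10]{Lag2}. It need not be \cite{FS,KS}, and Kellendonk and Sadun point out in \cite{KS} that no geometric characterization of pure point diffraction is known. The constructions of cut-and-project schemes in \cite{BM,BLM,LRS} have a Meyer type condition among their hypotheses. In fact, a pure point diffractive set of finite local complexity can meet every Meyer set in density zero (Example~\ref{ex:rudolph}).

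Our aim is to show that such behavior needs specially tuned bond vectors. Each point of a Delone set of finite local complexity has an address in a lattice $\ZZ^r$, and its position is the image of its address under a $d\times r$ matrix $L_0$. If $L_0$ is replaced by a nearby matrix $L$, the tiles change their shape while the combinatorics stays the same. We call $L$ a \emph{shape}. The bond vectors of a solid vary with temperature and pressure, so it is natural to ask for the properties of \emph{typical} shapes. By this we mean all $L$ outside a countable union of compact Lebesgue null sets. Typical shapes are thus typical both in measure and in category.

We describe the point set by an ergodic measure on its hull. If the set has uniform patch frequencies, there is just one such measure.

\medskip
\textbf{Question 1.} Which point sets have a Bragg peak away from the origin, for typical shapes?

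\medskip
\textbf{Question 2.} Which point sets have pure point diffraction, for typical shapes?

\medskip
Changes of density zero are invisible in these two questions. The uniform notions of almost periodicity are more sensitive, and for them one may hope for an answer without exceptional points.

\medskip
\textbf{Question 3.} What do Weyl almost periodicity and generalized almost periodicity say about the geometry of a point set, for typical shapes?

\medskip
We answer these questions in every dimension. The following statements hold for typical shapes.

\medskip
\textbf{Result 1} (Theorem~\ref{thm:bragg}). There is a Bragg peak away from the origin if and only if, almost surely, the set lies in a Meyer set up to arbitrarily small density. In this case, the Bragg peaks are relatively dense for every shape.

\medskip
\textbf{Result 2} (Theorem~\ref{thm:pp}). The diffraction is pure point if and only if the set is a cut-and-project set with a Borel window of finite measure. In this case, it is pure point for every shape.

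\medskip
\textbf{Result 3} (Theorem~\ref{thm:weyl}). A Weyl almost periodic set is a Meyer set. A set is generalized almost periodic if and only if it is a regular model set. Here, neither repetitivity nor the existence of frequencies is assumed.

\medskip
So, for typical shapes, the answer to the problem of Lagarias is positive up to arbitrarily small density, and a single Bragg peak is enough for this. It is positive without any error for Weyl almost periodic sets. In Results 1 and 2, neither the exceptional shapes nor the unbounded windows can be avoided. Result 2 also classifies the sets whose pure point diffraction survives all small changes of shape, which is an instance of a problem of Sadun in \cite{Adi}.

One may wish to admit fewer shapes, say those which keep a symmetry or those met along a curve. Our basic theorem covers all such families.

\medskip
\textbf{Result 4} (Theorem~\ref{thm:family}). For every real analytic family of shapes through $L_0$, there is a subspace $\cK$ of $\RR^d$ with the following property. For typical parameters, the eigenvalues are exactly the images of the original eigenvalues in $\cK$ under the linear map given by the mean strain. All other eigenvalues disappear, and no new ones arise.

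\medskip
Let us compare this with earlier work. It is a familiar heuristic in physics that Bragg peaks go with bounded fluctuations in internal space \cite{AGL,Hen}. Result 1 turns it into a theorem. For self-similar tilings, Bragg peaks are governed by the Pisot condition \cite{BT,Sol}. The closest predecessor of our results is due to Clark and Sadun \cite{CS}. They showed that a substitution tiling is topologically weakly mixing for generic shapes, unless all shapes give conjugate systems up to linear maps. Weak mixing for almost every choice of lengths or shapes, in part with rates, is also known for translation flows \cite{AF} and for deterministic and random substitutions \cite{BS,Tre,ST}. These proofs rest on a renormalization scheme, which a general point set does not have.

Our method is as follows. There is a subgroup $\cE$ of $\RR^r$, independent of the shape, whose intersection with the row space of $L$ gives the eigenvalues for the shape $L$. The ergodic theorem forces $\cE$ to be a countable union of graphs with vanishing derivative. If many row spaces meet one of these graphs, Steinhaus' theorem produces a linear subspace inside $\cE$, and such a subspace confines the addresses to a neighborhood of a plane. The last step goes back to Moore and Schmidt \cite{MS}.

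The article is organized as follows. Section~\ref{sec:prelim} sets up the framework, and Section~\ref{sec:family} proves Result 4. Results 1, 2 and 3 are derived in Sections~\ref{sec:bragg}, \ref{sec:pp} and \ref{sec:weyl}. In Section~\ref{sec:quant}, we show that the exceptional shapes of a linearly repetitive set satisfy algebraic equations, and that uniformly rough sets have H\"older continuous diffraction. Section~\ref{sec:examples} contains examples.

\section{Preliminaries: diffraction, lifts and shapes}\label{sec:prelim}

In this section, we fix the setting and introduce the two subgroups of $\RR^r$ on which everything depends. We write $e(x)=\exp(2\pi\mathrm ix)$. The closed ball of radius $R$ around $z$ is $B_R(z)$, and densities are taken along the balls $B_R=B_R(0)$.

\subsection{Point sets and their diffraction}

Throughout, $\XX$ is a non-empty translation invariant set of Delone sets in $\RR^d$ which is compact in the vague topology of Dirac combs. We assume \emph{finite local complexity}, meaning that
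\[
\Delta:=\bigcup_{\omega\in\XX}(\omega-\omega)
\]
is locally finite. The main example is the hull of a single Delone set $\vL$ with locally finite $\vL-\vL$. We fix $R_0$ such that each ball of radius $R_0$ meets each $\omega\in\XX$. Any two points of $\omega$ are then joined by a chain in $\omega$ with steps of length at most $3R_0$.

A \emph{Meyer set} is a relatively dense set $M$ with uniformly discrete $M-M$. We will use the following property, see \cite{Mey} and \cite[Thm.~3.1]{Lag1}.
\begin{itemize}
\item[(M)] On a Meyer set, every additive map $\RR^d\to\RR^r$ is at bounded distance from a linear map.
\end{itemize}

Let $m$ be an invariant probability measure on $\XX$. Its \emph{diffraction} is the positive, symmetric and translation bounded measure $\widehat\gamma_m$ with
\begin{equation}\label{eq:dworkin}
\int_\XX\Big|\sum_{x\in\omega}\varphi(x)\Big|^2\dd m(\omega)=\int_{\RR^d}|\widehat\varphi|^2\dd\widehat\gamma_m\qquad\text{for all }\varphi\in C_{\mathsf c}(\RR^d)\,.
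\end{equation}
Its atoms are the \emph{Bragg peaks}. If $m$ is ergodic, $\widehat\gamma_m$ is the diffraction of almost every $\omega$ along balls. If $\XX$ is uniquely ergodic, it is the diffraction of every $\omega$ along every van Hove sequence.

For ergodic $m$, a vector $k\in\RR^d$ is an \emph{eigenvalue} if there is a measurable function $F$ of modulus one with $F(\omega-z)=e(k\cdot z)F(\omega)$. Identities of this kind are always meant for all $z$ and for all $\omega$ in an invariant set of full measure. Every Bragg peak is an eigenvalue \cite{Dwo}, and $\widehat\gamma_m$ is pure point if and only if the eigenfunctions span $L^2(\XX,m)$ \cite{BL}. In that case, the eigenvalues span $\RR^d$, as otherwise almost every $\omega$ would be invariant under a line.

\subsection{Lifts and changes of shape}

It is convenient to interpolate the addresses between the points.

\begin{definition}[Lift]
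A \emph{lift} of $\XX$ consists of a linear map $L_0:\RR^r\to\RR^d$ and a continuous map $c:\XX\times\RR^d\to\RR^r$, with continuous derivative $Dc$ in the second variable, such that
\begin{itemize}
\item[(a)] $c(\omega,z+w)=c(\omega,z)+c(\omega-z,w)$,
\item[(b)] $L_0\,c(\omega,z)=z$,
\item[(c)] $c(\omega,y)-c(\omega,x)\in\ZZ^r$ for all $x,y\in\omega$. \exend
\end{itemize}
\end{definition}

By (a) and compactness, $c$ is Lipschitz in $z$, uniformly in $\omega$.

\begin{example}[Lifts from addresses]\label{ex:address}
Suppose that $a_\omega(x,y)\in\ZZ^r$ is defined for $x,y\in\omega$, is additive along chains, is determined by the translation class of a patch around $x$ and $y$, and satisfies $L_0a_\omega(x,y)=y-x$. Such data always exist. Indeed, the group generated by $\Delta$ is finitely generated, so there is an isomorphism $L_0$ from some $\ZZ^r$ onto it, and we can let $a_\omega(x,y)$ be the preimage of $y-x$. This is the \emph{address map} of \cite{Lag1}. One may also distinguish equal bonds by their surroundings, which gives the changes of shape of \cite{CS}. For a tiling of the line, $a_\omega(x,y)$ may count the tiles of each type between $x$ and $y$.

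To interpolate, take smooth, compactly supported $\chi,\varphi\ge0$ such that $\varphi>0$ on $B_{R_0}$, $\chi\le\chi(0)=1$, and the translates of $\chi$ by the points of any $\omega$ have disjoint supports. For $x\in\omega$, put
\[
\psi_x(z)=\chi(z-x)+\Big(1-\sum_{y\in\omega}\chi(z-y)\Big)\frac{\varphi(z-x)}{\sum_{y\in\omega}\varphi(z-y)}\,.
\]
Let $\sigma$ be a linear right inverse of $L_0$, let $x_0\in\omega$, and set
\[
h(z)=\sum_{x\in\omega}\psi_x(z)\big(a_\omega(x_0,x)+\sigma(z-x)\big)\,.
\]
Then $c(\omega,z)=h(z)-h(0)$ does not depend on $x_0$ and defines a lift. \exend
\end{example}

From now on, a lift is fixed. For a $d\times r$ matrix $L$, we set
\[
\omega_L:=\{Lc(\omega,x):x\in\omega\}\qquad\text{and}\qquad\XX_L:=\{\omega_L:\omega\in\XX\}\,.
\]
By (a), we have
\begin{equation}\label{eq:timechange}
(\omega-z)_L=\omega_L-Lc(\omega,z)\,.
\end{equation}

\begin{lemma}[Changes of shape]\label{lem:shape}
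There is an open ball $\cU$ around $L_0$ such that the following holds for all $L\in\cU$.
\begin{itemize}
\item[(a)] The map $z\mapsto Lc(\omega,z)-z$ is $\frac12$-Lipschitz. In particular, $z\mapsto Lc(\omega,z)$ is a diffeomorphism of $\RR^d$.
\item[(b)] The map $\omega\mapsto\omega_L$ is a homeomorphism onto $\XX_L$, which is an invariant set of Delone sets of finite local complexity. The matrix $L$ and the map $c_L(\omega_L,Lc(\omega,z)):=c(\omega,z)$ form a lift of $\XX_L$.
\item[(c)] Let $j(\omega)=\det(L\,Dc(\omega,0))$. If $m$ is invariant or ergodic, so is the normalized image $m_L$ of the measure $j\,m$ on $\XX_L$.
\end{itemize}
\end{lemma}
\begin{proof}
The Lipschitz constant $\eta$ of $(L-L_0)c(\omega,\cdot)$ tends to $0$ as $L\to L_0$, uniformly in $\omega$. This gives (a).

In (b), finite local complexity holds since a difference vector $y$ of $\omega_L$ equals $Ln$ for some $n\in\ZZ^r$ with $|n|=O(|y|)$. The only other point that needs an argument is injectivity. Let $\omega_L=\omega'_L$, and match $x\in\omega$ with $x'\in\omega'$ when $Lc(\omega,x)=Lc(\omega',x')$. If $|x-y|\le3R_0$, then $|x'-y'|\le9R_0$ and
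\[
|(x-y)-(x'-y')|\le12R_0\eta\,.
\]
As $\Delta\cap B_{9R_0}$ is finite, the two differences agree when $\eta$ is small. Following chains, we find $z$ with $x'=x-z$ for all $x$. Then $Lc(\omega,x)=Lc(\omega-z,x-z)$ gives $Lc(\omega,z)=0$, so $z=0$.

For (c), the involution $(\omega,z)\mapsto(\omega-z,-z)$ preserves $\dd m\dd z$, hence also the measure $j(\omega)j(\omega-z)\dd m\dd z$. The substitution $y=Lc(\omega,z)$ turns this measure into a multiple of $\dd m_L\dd y$, and the involution into $(\omega_L,y)\mapsto(\omega_L-y,-y)$. So $m_L$ is invariant. The two systems have the same orbits and null sets, so ergodicity is preserved.
\end{proof}

\begin{definition}[Shapes, typical parameters]
The elements of $\cU$ are called \emph{shapes}. A subset of a Euclidean space is \emph{thin} if it is covered by countably many compact Lebesgue null sets. A property holds for \emph{typical} parameters if it holds outside a thin set. \exend
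\end{definition}

For instance, a typical shape is injective on $\ZZ^r$.

\subsection{The phason}

Let $m$ be ergodic. The map $z\mapsto\int c(\omega,z)\dd m$ is additive and continuous, so it is a linear map $J:\RR^d\to\RR^r$ with $L_0J=\mathrm{Id}$. The deviation
\[
b(\omega,z):=c(\omega,z)-Jz\ \in\ \ker L_0
\]
is called the \emph{phason}. Put $N:=\ker J\tr$, a space of dimension $r-d$. Every $\theta\in\RR^r$ splits uniquely as
\[
\theta=L_0\tr\kappa(\theta)+t(\theta)\qquad\text{with }\kappa(\theta)=J\tr\theta\in\RR^d\text{ and }t(\theta)\in N\,,
\]
and then
\begin{equation}\label{eq:split}
\theta\cdot c(\omega,z)=\kappa(\theta)\cdot z+t(\theta)\cdot b(\omega,z)\,.
\end{equation}

\begin{lemma}[The phason is sublinear]\label{lem:sublinear}
As $|z|\to\infty$, we have $b(\omega,z)/|z|\to0$ almost everywhere and in $L^1(m)$.
\end{lemma}
\begin{proof}
For fixed $v$, the ergodic theorem shows that $b(\omega,sv)/s$ converges as $s\to\infty$ to a function of mean zero. This function is invariant under all translations, since
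\[
b(\omega-w,sv)-b(\omega,sv)=b(\omega-sv,w)-b(\omega,w)
\]
is bounded in $s$. So it vanishes. As $b$ is Lipschitz, a countable dense set of directions $v$ suffices.
\end{proof}

\begin{definition}[The groups $\cE$ and $\cB$, flatness]
Let $\cE$ be the group of all $\theta\in\RR^r$ for which there is a measurable $F$ of modulus one with
\begin{equation}\label{eq:E}
F(\omega-z)=e\big(\theta\cdot c(\omega,z)\big)F(\omega)\,.
\end{equation}
Let $\cB$ be the vector space of all $\theta$ for which there is a measurable real function $u$ with
\[
\theta\cdot c(\omega,z)=u(\omega-z)-u(\omega)\,.
\]
We call $(\XX,m)$ \emph{flat} (for the given lift) if $\cB=N$. \exend
\end{definition}

We have $\cB\subseteq\cE$, and $\cB\subseteq N$ by \eqref{eq:split} and Lemma~\ref{lem:sublinear}. Flatness means that
\begin{equation}\label{eq:flat}
b(\omega,z)=u(\omega-z)-u(\omega)\qquad\text{for a measurable }u:\XX\to\ker L_0\,.
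\end{equation}
By \eqref{eq:timechange}, the set of eigenvalues of $(\XX_L,m_L)$ is
\begin{equation}\label{eq:eig}
\Eig(L)=\{k\in\RR^d:L\tr k\in\cE\}\,.
\end{equation}

\begin{remark}[Independence of the shape]\label{rem:indep}
The \emph{mean strain} $A_L:=LJ$ is invertible by Lemma~\ref{lem:shape}(a). By Lemma~\ref{lem:sublinear}, the role of $J$ for $(\XX_L,m_L)$ is played by $JA_L^{-1}$. So $N$, $\cE$ and $\cB$ are the same for all shapes, and so is flatness. \exend
\end{remark}

The following is a version of a classical criterion, compare \cite{Schm,MS}.

\begin{lemma}[Criterion for coboundaries]\label{lem:cob}
Let $\theta\in\RR^r$ and $T>0$. Suppose that $\{z:|\theta\cdot c(\omega,z)|\le T\}$ has positive upper density for a set of $\omega$ of positive measure. Then $\theta\in\cB$. The hypothesis holds whenever
\[
\limsup_{R\to\infty}\frac1{|B_R|}\int_{B_R}m\big(\{\omega:|\theta\cdot c(\omega,z)|\le T\}\big)\dd z>0\,.
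\]
\end{lemma}
\begin{proof}
The last sentence is Fatou's lemma. Let $g=\theta\cdot c$. The maps
\[
(\omega,y)\mapsto(\omega-z,\,y+g(\omega,z))
\]
form a measure preserving action on $\XX\times\RR$. By Wiener's ergodic theorem, which holds for $\sigma$-finite measures \cite{Kre}, the ball averages of the indicator function of $\XX\times[-T-1,T+1]$ converge almost everywhere to an invariant function $\Phi\in L^2(\XX\times\RR)$. The hypothesis gives $\Phi\neq0$.

By ergodicity, $\int\Phi(\omega,y)^2\dd y$ is almost surely a positive constant. Let $u_0(\omega)$ be the smallest median of the measure $\Phi(\omega,y)^2\dd y$. For every $z$, we get $u_0(\omega-z)=u_0(\omega)+g(\omega,z)$ almost surely. By Fubini's theorem, the function $z\mapsto u_0(\omega-z)-g(\omega,z)$ is essentially constant for all $\omega$ in an invariant set of full measure. This constant is the required function $u(\omega)$.
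\end{proof}

\section{Eigenvalues along analytic families of shapes}\label{sec:family}

This section contains the core of the argument. An ergodic measure $m$ is fixed, and we treat two cases at once. In the \emph{measurable case}, $\cE$ and $\cB$ are as above, and $\|\cdot\|$ is the norm of $L^1(m)$. In the \emph{continuous case}, $\cE$ consists of the $\theta$ for which \eqref{eq:E} holds everywhere with a continuous $F$ of modulus one, $\cB$ consists of the $\theta$ for which $\theta\cdot c$ is bounded, and $\|\cdot\|$ is the supremum norm. The continuous case is needed only in Section~\ref{sec:weyl}. In both cases, we set
\[
p(\theta):=\sup_{z\in\RR^d}\big\|e\big(\theta\cdot c(\cdot,z)\big)-1\big\|\,.
\]
The function $p$ is even, subadditive and lower semicontinuous on $\RR^r$. We call a set $D\subseteq\RR^r$ \emph{$\delta$-coherent} if $p(\theta-\theta')\le\delta$ for all $\theta,\theta'\in D$.

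\begin{lemma}[Covering by coherent sets]\label{lem:cover}
For all $\delta,\eta>0$, the group $\cE$ is covered by countably many compact $\delta$-coherent sets of diameter at most $\eta$.
\end{lemma}
\begin{proof}
Let $F,F'$ solve \eqref{eq:E} for $\theta,\theta'$, and put $G=F\overline{F'}$. Then
\[
\big|e\big((\theta-\theta')\cdot c(\omega,z)\big)-1\big|=|G(\omega-z)-G(\omega)|\,,
\]
so $p(\theta-\theta')\le2\|F-F'\|$. As $L^1(m)$ and $C(\XX)$ are separable, $\cE$ is a countable union of $\delta$-coherent sets. Cut these into pieces of diameter at most $\eta$ and take closures. The closures are $\delta$-coherent by lower semicontinuity.
\end{proof}

The next lemma shows that a coherent set is a graph over $N$ with vanishing derivative.

\begin{lemma}[Vanishing slope]\label{lem:cone}
For each $\eps>0$, there is $\rho>0$ such that
\[
p(\theta)\le1\ \text{ and }\ |t(\theta)|\le\rho\qquad\Longrightarrow\qquad|\kappa(\theta)|\le\eps\,|t(\theta)|\,.
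\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sublinear}, there is $C>0$ with $2\pi\int|b(\omega,z)|\dd m\le\eps|z|+C$ for all $z$. Take $\rho=1/(2C)$. Write $\kappa=\kappa(\theta)$ and $t=t(\theta)$, and assume $\kappa\ne0$. For $z=\kappa/(2|\kappa|^2)$, equation \eqref{eq:split} gives $e(\theta\cdot c(\omega,z))=-e(t\cdot b(\omega,z))$. Hence
\[
1\ \ge\ \int_\XX\big|e(t\cdot b(\omega,z))+1\big|\dd m\ \ge\ 2-|t|\Big(\frac{\eps}{2|\kappa|}+C\Big)\ \ge\ \frac32-\frac{\eps|t|}{2|\kappa|}\,.
\]
This is the claim.
\end{proof}

\begin{lemma}[Large coherent sets give coboundaries]\label{lem:steinhaus}
Let $V$ be a subspace of $N$, and let $D$ be a compact $\frac13$-coherent set such that $t(D)$ is a subset of $V$ of positive Lebesgue measure in $V$. Then $V\subseteq\cB$.
\end{lemma}
\begin{proof}
By Steinhaus' theorem, $t(D)-t(D)$ contains a ball $B$ around $0$ in $V$. So, for each $v\in B$, there is $\kappa_v$ such that $\theta_v=L_0\tr\kappa_v+v$ satisfies $p(\theta_v)\le\frac13$. The vector $\theta=\theta_v-2\theta_{v/2}$ has $p(\theta)\le1$ and $t(\theta)=0$. Lemma~\ref{lem:cone} gives $\kappa_v=2\kappa_{v/2}$. Thus $\kappa_v=2^n\kappa_{v/2^n}$, and the right hand side tends to $0$ by the same lemma. We conclude that
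\[
p(v)\le\tfrac13\qquad\text{for all }v\in B\,.
\]
For real $y$ with $|y|\ge1$, the average of $|e(sy)-1|$ over $s\in[-1,1]$ is at least $1-\frac1{2\pi}>\frac23$. We apply this to $y=v\cdot c(\omega,z)$. In the continuous case, it follows that $|v\cdot c|<1$ everywhere. In the measurable case, it follows that $|v\cdot c(\cdot,z)|<1$ with probability at least $\frac12$ for every $z$, and Lemma~\ref{lem:cob} applies. In both cases, $B\subseteq\cB$.
\end{proof}

\begin{prop}[Moving planes miss $\cE$]\label{prop:core}
Let $S\subseteq\RR^q$ be an open connected neighborhood of $0$, and let $P(s):\RR^d\to N$ be linear maps that depend real analytically on $s\in S$, with $P(0)=0$. Put
\[
\cK:=\{\kappa\in\RR^d:P(s)\kappa\in\cB\text{ for all }s\in S\}\,.
\]
Then, for typical $s\in S$, every $\kappa$ with $L_0\tr\kappa+P(s)\kappa\in\cE$ lies in $\cK$.
\end{prop}
\begin{proof}
\underline{Step 1:} \emph{We reduce to one coherent set.} Fix a compact cube $Q\subseteq S$, and let $M=1+\max_Q\|P\|$. By Lemmas~\ref{lem:cover} and \ref{lem:cone}, we can cover $\cE$ by countably many compact $\frac1{3r}$-coherent sets $D$ on which
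\begin{equation}\label{eq:graph}
|\kappa(\theta-\theta')|\le\frac1{2M}\,|t(\theta-\theta')|\,.
\end{equation}
Fix one such $D$. Let $C$ be the compact set of $s\in Q$ for which $L_0\tr\kappa+P(s)\kappa\in D$ for some $\kappa$. For two such pairs $(s,\kappa)$ and $(s',\kappa')$, we have
\[
|P(s)\kappa-P(s')\kappa'|\le M|\kappa-\kappa'|+O(|s-s'|)\,.
\]
Together with \eqref{eq:graph}, this shows that $\kappa=\kappa_s$ is determined by $s\in C$, and that $\kappa_s$ and $t_s:=P(s)\kappa_s$ are Lipschitz on $C$. Lemma~\ref{lem:cone} now gives
\begin{equation}\label{eq:flatkappa}
|\kappa_s-\kappa_{s'}|=o(|s-s'|)\qquad\text{as }|s-s'|\to0\text{, uniformly in }s,s'\in C\,.
\end{equation}
As $\cK$ is a subspace, $C':=\{s\in C:\kappa_s\notin\cK\}$ is relatively open in $C$, hence a countable union of compact sets. It suffices to show that $C'$ is a null set. Assume that it is not.

\smallskip
\underline{Step 2:} \emph{We find the subspace in which $t_s$ moves.} Choose a subspace $V\subseteq N$ of smallest dimension such that
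\[
C_V:=\{s\in C':\partial_jP(s)\kappa_s\in V\text{ for }j=1,\dots,q\}
\]
has positive measure. Let $\Pi$ be a linear map on $N$ with kernel $V$. We claim that, for each multi-index $\mu\ne0$,
\begin{equation}\label{eq:jets}
\Pi\,\partial^\mu P(s)\kappa_s=0\qquad\text{for almost every }s\in C_V\,.
\end{equation}
This holds by definition if $|\mu|=1$. Suppose that it holds for $\mu$, and that the expression vanishes at $s$ and at $s'$. By \eqref{eq:flatkappa},
\[
0=\sum_{j=1}^q(s'_j-s_j)\,\Pi\,\partial_j\partial^\mu P(s)\kappa_s+o(|s'-s|)\,.
\]
If $s$ is a density point of $C_V$, the linear part must vanish. This proves \eqref{eq:jets} by induction.

Let $Z\subseteq C_V$ be a compact set of positive measure on which all the expressions in \eqref{eq:jets} vanish. For $s\in Z$, all derivatives of the analytic function $s'\mapsto\Pi P(s')\kappa_s$ vanish at $s$. So this function is constant on $S$, and its value at $0$ is $0$. Hence
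\[
P(s')\kappa_s\in V\qquad\text{for all }s\in Z\text{ and }s'\in S\,.
\]
In particular, $t_s\in V$ for $s\in Z$. Since $\kappa_s\notin\cK$, we also get $V\not\subseteq\cB$. Thus $n:=\dim V\ge1$.

\smallskip
\underline{Step 3:} \emph{Sums of $n$ vectors $t_s$ fill a set of positive measure in $V$.} Almost every point of $Z$ is a density point of $Z$ along each coordinate line through it. By the minimality of $V$, the vectors $\partial_jP(s)\kappa_s$ at such points span $V$. Choose a basis
\[
v_i=\partial_{j_i}P(s^i)\kappa_{s^i}\,,\qquad i=1,\dots,n\,,
\]
among them, and let $f_i$ be the $j_i$-th unit vector of $\RR^q$. For each $\eta>0$, the compact sets $I_i=\{y\in[-\eta,\eta]:s^i+yf_i\in Z\}$ have positive length. With $\theta_s=L_0\tr\kappa_s+t_s\in D$, define
\[
\Theta(y):=\sum_{i=1}^n\theta_{s^i+y_if_i}\qquad\text{for }y\in I:=I_1\times\dots\times I_n\,.
\]
The set $\Theta(I)$ is compact, and it is $\frac13$-coherent as $n\le r$. By \eqref{eq:flatkappa},
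\[
t\big(\Theta(y)\big)-t\big(\Theta(y')\big)=\sum_{i=1}^n(y_i-y'_i)\,v_i+o(|y-y'|)\qquad\text{as }\eta\to0\,.
\]
For small $\eta$, the map $t\circ\Theta:I\to V$ is therefore bi-Lipschitz, and its image has positive measure in $V$. Lemma~\ref{lem:steinhaus} gives $V\subseteq\cB$, which contradicts Step 2.
\end{proof}

To apply this to shapes, we put $P_L:=(A_L^{-1}L-L_0)\tr$. This map sends $\RR^d$ into $N$, depends analytically on $L$ and vanishes for $L=L_0$. Moreover,
\begin{equation}\label{eq:PL}
L\tr k=L_0\tr\kappa+P_L\kappa\qquad\text{for }\kappa=A_L\tr k\,.
\end{equation}
The next two statements concern the measurable case.

\begin{theorem}[Eigenvalues along an analytic family]\label{thm:family}
Let $S\subseteq\RR^q$ be an open connected neighborhood of $0$, and let $(L_s)_{s\in S}$ be a real analytic family of shapes which equals $L_0$ at $s=0$. Let $\cK$ be the space of all $\kappa\in\RR^d$ with $P_{L_s}\kappa\in\cB$ for all $s$. Then
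\[
\Eig(L_s)\ \supseteq\ (A_{L_s}\tr)^{-1}\big(\Eig(L_0)\cap\cK\big)
\]
for all $s\in S$, and equality holds for typical $s$.
\end{theorem}
\begin{proof}
Let $\kappa=A_{L_s}\tr k$. If $\kappa\in\cK$, then $L_s\tr k-L_0\tr\kappa\in\cB\subseteq\cE$ by \eqref{eq:PL}. In this case, \eqref{eq:eig} shows that $k\in\Eig(L_s)$ if and only if $\kappa\in\Eig(L_0)$. For typical $s$, Proposition~\ref{prop:core} shows that $\kappa\in\cK$ for every $k\in\Eig(L_s)$.
\end{proof}

\begin{coro}[Stable spectra come from linear maps]\label{cor:iso}
In the situation of Theorem~\ref{thm:family}, suppose that $\cK=\RR^d$. Then every $(\XX_{L_s},m_{L_s})$ is measurably isomorphic to $(\XX,m)$, with translation by $y$ corresponding to translation by $A_{L_s}^{-1}y$. The hypothesis holds if the set of $s$ for which $\Eig(L_s)$ spans $\RR^d$ is not thin.
\end{coro}
\begin{proof}
The last sentence is immediate from the theorem. Let $L=L_s$. As $\cK=\RR^d$, there is a measurable $w:\XX\to\RR^d$ with
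\[
A_L^{-1}Lc(\omega,z)=z+w(\omega-z)-w(\omega)\,.
\]
By \eqref{eq:timechange}, the map $\Psi(\omega_L)=\omega-w(\omega)$ satisfies $\Psi(\omega_L-y)=\Psi(\omega_L)-A_L^{-1}y$. It sends the orbit of $\omega_L$ to the orbit of $\omega$. So the image of $m_L$ is an invariant measure carried by the $m$-generic points, and it equals $m$.

If $\Psi(\omega_L-y)=\Psi(\omega_L)$, then $z=A_L^{-1}y$ is a period of $\omega$. This gives $Lc(\omega,z)=y$ and $\omega_L-y=(\omega-z)_L=\omega_L$. Hence $\Psi$ is injective.
\end{proof}

\begin{remark}
The corollary applies if the diffraction is pure point for a set of parameters of positive measure. If the diffraction has an irreducible symmetry group for these parameters, such as the icosahedral group, one Bragg peak away from the origin is enough. A single parameter is allowed. \exend
\end{remark}

For the family of all shapes, only two possibilities remain.

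\begin{coro}[The full family]\label{cor:full}
In either the measurable or the continuous case, suppose that $N\not\subseteq\cB$. Then, for typical $L\in\cU$, there is no $k\ne0$ with $L\tr k\in\cE$.
\end{coro}
\begin{proof}
Let $\kappa\ne0$, and let $v\in N$ be small. The shape $L=L_0+\kappa v\tr/|\kappa|^2$ has $A_L=\mathrm{Id}$ and $P_L\kappa=v$. So $\cK=\{0\}$ for the family of all shapes. Now use Proposition~\ref{prop:core} and \eqref{eq:PL}.
\end{proof}

\section{Bragg peaks and almost Meyer sets}\label{sec:bragg}

In this section, we translate flatness into geometry and answer Question 1. The measure $m$ is ergodic.

\begin{definition}[Almost Meyer set]
A Delone set $\omega$ is \emph{almost Meyer} if, for each $\eps>0$, there is a Meyer set $M$ such that $\omega\setminus M$ has upper density less than $\eps$. \exend
\end{definition}

The Meyer sets that we need are projections of slabs. For a coset $\zeta$ of $\ZZ^r$ in $\RR^r$, put
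\begin{equation}\label{eq:slab}
M(\zeta,T):=\{L_0v:v\in\zeta,\ |v-JL_0v|\le T\}\,.
\end{equation}
For large $T$, this set is relatively dense. It is then a Meyer set, since only finitely many $n\in\ZZ^r$ satisfy $|n-JL_0n|\le4T$ and $|L_0n|\le1$.

Suppose that $(\XX,m)$ is flat, with $u$ as in \eqref{eq:flat}. For $x\in\omega$, the vectors
\begin{equation}\label{eq:v}
v(\omega,x):=Jx+u(\omega-x)=c(\omega,x)+u(\omega)
\end{equation}
satisfy $L_0v(\omega,x)=x$. They all lie in one coset $\zeta(\omega)\in\RR^r/\ZZ^r$, and
\begin{equation}\label{eq:zeta}
\zeta(\omega-z)=\zeta(\omega)-Jz\,.
\end{equation}
In particular, all elements of $J\tr\ZZ^r$ are eigenvalues.

\begin{prop}[Flat systems]\label{prop:flat}
If $(\XX,m)$ is flat, then almost every $\omega$ is almost Meyer, and the Bragg peaks are relatively dense.
\end{prop}
\begin{proof}
By \eqref{eq:v}, each $x\in\omega$ with $|u(\omega-x)|\le T$ lies in $M(\zeta(\omega),T)$. The function $u$ is Lipschitz along orbits, and $\omega$ is uniformly discrete. So the ergodic theorem bounds the upper density of the remaining points by a constant times $m(\{|u|>T-1\})$, almost surely. This tends to $0$ as $T\to\infty$.

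Now let $n\in\ZZ^r$ and $k=J\tr n$. Since $u$ has values in $\ker L_0$, equation \eqref{eq:v} gives
\[
e(k\cdot x)=e\big(n\cdot\zeta(\omega)\big)\,e\big(-t(n)\cdot u(\omega-x)\big)\qquad\text{for }x\in\omega\,.
\]
Let $m_0$ be the Palm measure on $\{\omega:0\in\omega\}$. It is the finite non-zero measure with
\[
\int\sum_{x\in\omega}\psi(x)f(\omega-x)\dd m=\int\psi\dd x\int f\dd m_0\,.
\]
Take a smooth, compactly supported $\psi$ with integral one, and use $\varphi(x)=R^{-d}\psi(x/R)e(k\cdot x)$ in \eqref{eq:dworkin}. The Cauchy--Schwarz inequality gives
\[
\int\big|\widehat\psi(R(\xi-k))\big|^2\dd\widehat\gamma_m(\xi)\ \ge\ \Big|\int e\big(t(n)\cdot u\big)\dd m_0\Big|^2 .
\]
The left hand side tends to $\widehat\gamma_m(\{k\})$ as $R\to\infty$. The right hand side is positive if $t(n)$ is small enough.

Finally, for each $\eta>0$, the $\kappa\in\RR^d$ for which $L_0\tr\kappa$ is within $\eta$ of some $n\in\ZZ^r$ form a relatively dense set. For such a pair, both $t(n)$ and $J\tr n-\kappa$ are $O(\eta)$.
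\end{proof}

\begin{prop}[Meyer subsets force flatness]\label{prop:converse}
Let $L_0$ be injective on $\ZZ^r$. If $(\XX,m)$ is not flat, then almost every $\omega$ meets every Meyer set in a set of density zero.
\end{prop}
\begin{proof}
Extend the inverse of $L_0:\ZZ^r\to L_0\ZZ^r$ to an additive map $a:\RR^d\to\RR^r$. Then $c(\omega,x)-a(x)$ does not depend on $x\in\omega$.

Suppose that $b(\omega,z)=o(|z|)$, and that $\omega\cap M$ has positive upper density for a Meyer set $M$. By (M), there is a linear $J'$ such that $c(\omega,x)-J'x$ is bounded on $\omega\cap M$. Then $(J-J')x=o(|x|)$ on a uniformly discrete set of positive upper density, which forces $J'=J$. So $b(\omega,\cdot)$ is bounded on $(\omega\cap M)+B_1$, a set of positive upper density. If these $\omega$ did not form a null set, Lemma~\ref{lem:cob} would give $N\subseteq\cB$.
\end{proof}

\begin{theorem}[Characterization of Bragg diffraction]\label{thm:bragg}
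Let $m$ be an ergodic measure on $\XX$. For typical shapes $L$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $(\XX_L,m_L)$ has a Bragg peak away from the origin.
\item[(ii)] $(\XX_L,m_L)$ has a non-zero eigenvalue.
\item[(iii)] Almost every element of $\XX_L$ is almost Meyer.
\item[(iv)] $(\XX,m)$ is flat.
\item[(v)] For every shape $L'$, the Bragg peaks of $(\XX_{L'},m_{L'})$ are relatively dense.
\end{itemize}
\end{theorem}
\begin{proof}
The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii) always hold. By Remark~\ref{rem:indep}, we may apply the two preceding propositions to any $(\XX_{L'},m_{L'})$. So (iv) implies (iii) and (v) by Proposition~\ref{prop:flat}. If (iv) fails, then (ii) fails for typical $L$ by Corollary~\ref{cor:full}, and (iii) fails for all $L$ that are injective on $\ZZ^r$ by Proposition~\ref{prop:converse}.
\end{proof}

\section{Pure point diffraction and cut-and-project sets}\label{sec:pp}

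We now turn to Question 2. A \emph{cut-and-project scheme} consists of a second countable, locally compact Abelian group $H$ and a lattice $\cL$ in $\RR^d\times H$ which projects injectively to $\RR^d$ and densely to $H$.

\begin{definition}[Cut-and-project system]
We call $(\XX,m)$ a \emph{cut-and-project system} if there are such a scheme and a Borel set $W\subseteq H$ of finite Haar measure such that $m$ is the distribution of
\[
\{x\in\RR^d:(x,h)\in w\text{ for some }h\in W\}\,,
\]
where the coset $w\in(\RR^d\times H)/\cL$ is chosen according to Haar measure. \exend
\end{definition}

Such a system is a factor of a group rotation, so its diffraction is pure point; compare \cite{KRS} for Borel windows. Conversely, the idea of building the scheme from the eigenfunctions is known for Meyer sets \cite{BLM}. Flatness can take the place of the Meyer property.

\begin{prop}[Construction of the scheme]\label{prop:cps}
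Let $m$ be ergodic, and let $L_0$ be injective on $\ZZ^r$. If $(\XX,m)$ is flat and has pure point diffraction, then it is a cut-and-project system.
\end{prop}
\begin{proof}
By the Halmos--von Neumann theorem, there are a compact metrizable Abelian group $K$, a continuous homomorphism $\iota:\RR^d\to K$ with dense range, an invariant Borel set $\XX'$ of full measure, and an injective Borel map $g:\XX'\to K$ which sends $m$ to Haar measure and satisfies
\[
g(\omega-z)=g(\omega)-\iota(z)\,.
\]
We may assume that \eqref{eq:flat} holds on $\XX'$. By \eqref{eq:zeta}, each $e(n\cdot\zeta)$ is an eigenfunction, hence a constant times a character of $g$. After shrinking $\XX'$, we thus have $\zeta=\tau\circ g+\zeta_0$, with a constant $\zeta_0$ and a continuous homomorphism $\tau:K\to\RR^r/\ZZ^r$ such that $\tau(\iota(z))=Jz+\ZZ^r$. Represent $\zeta_0$ by $Jz_0+h_0$ with $h_0\in\ker L_0$. Replacing $u$ by $u-h_0$ and $g$ by $g+\iota(z_0)$, we obtain $\zeta=\tau\circ g$.

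Consider the groups
\[
G:=\{(y,v)\in K\times\RR^r:\tau(y)=v+\ZZ^r\}\qquad\text{and}\qquad H:=\{(y,v)\in G:L_0v=0\}\,.
\]
We identify $G$ with $\RR^d\times H$ through the topological isomorphism
\[
(y,v)\longmapsto\big(x,\,(y-\iota(x),\,v-Jx)\big)\,,\qquad\text{where }x=L_0v\,.
\]
The subgroup $\cL:=\{0\}\times\ZZ^r$ of $G$ is discrete with quotient $K$. It projects injectively to $\RR^d$ by assumption. It projects densely to $H$, because $\RR^d+\cL$ is the preimage of the dense subgroup $\iota(\RR^d)$ of $K$. Put
\[
W:=\{(g(\omega),u(\omega)):\omega\in\XX',\ 0\in\omega\}\,.
\]
This is a subset of $H$ by \eqref{eq:v}. It is a Borel set, being an injective Borel image of one.

Let $\omega\in\XX'$. The coset of $\cL$ over $g(\omega)$ consists of the pairs $(g(\omega),v)$ with $v\in\zeta(\omega)$. Such a pair has the components $x=L_0v$ and $h=(g(\omega-x),v-Jx)$. As $g$ is injective, $h\in W$ holds exactly when $x\in\omega$ and $v=v(\omega,x)$. So this coset produces the set $\omega$. As $g(\omega)$ is Haar distributed, $m$ has the required form. By Weil's formula, the Haar measure of $W$ is proportional to the mean number of points in a unit cube, which is finite.
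\end{proof}

\begin{theorem}[Characterization of pure point diffraction]\label{thm:pp}
Let $m$ be an ergodic measure on $\XX$. For typical shapes $L$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $(\XX_L,m_L)$ has pure point diffraction.
\item[(ii)] $(\XX_L,m_L)$ is a cut-and-project system.
\item[(iii)] $(\XX,m)$ is flat and has pure point diffraction.
\item[(iv)] For every shape $L'$, the system $(\XX_{L'},m_{L'})$ has pure point diffraction.
\end{itemize}
\end{theorem}
\begin{proof}
Both (ii) and (iv) imply (i). If $(\XX,m)$ is not flat, (i) fails for typical $L$ by Theorem~\ref{thm:bragg}, so all four assertions fail.

If $(\XX,m)$ is flat, then $\cK=\RR^d$ for the family of all shapes. So (i), (iii) and (iv) are equivalent by Corollary~\ref{cor:iso}. They imply (ii) whenever $L$ is injective on $\ZZ^r$, by Proposition~\ref{prop:cps} applied to $(\XX_L,m_L)$.
\end{proof}

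By \cite{LSS}, a Besicovitch almost periodic set is generic for an ergodic measure with pure point diffraction, so the theorem describes its statistics. Mean almost periodic sets lead to invariant measures which need not be ergodic. These are covered as well.

\begin{coro}[The non-ergodic case]
Let $m$ be any invariant probability measure on $\XX$. For Lebesgue almost every shape $L$, the diffraction of $m_L$ is pure point if and only if almost every ergodic component of $m_L$ is a cut-and-project system.
\end{coro}
\begin{proof}
Let $\nu$ be the ergodic decomposition of $m$. Then $\widehat\gamma_{m_L}$ is a mixture of the measures $\widehat\gamma_{m'_L}$, with respect to a measure equivalent to $\nu$. Here and in the statement, a mixture is said to consist of cut-and-project systems in the sense required for the converse only if their Bragg peaks lie in one countable set; under this proviso, the mixture is clearly pure point.

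For the main implication, let $Y$ be the set of pairs $(m',L)$ with ergodic $m'$ and pure point $\widehat\gamma_{m'_L}$. It is a Borel set, since $\widehat\gamma_{m'_L}$ depends vaguely continuously on the pair. By Theorem~\ref{thm:bragg}, every $m'$ whose section of $Y$ has positive measure is flat. By Fubini's theorem, for almost every $L$, almost every $m'$ with $(m',L)\in Y$ is therefore flat. If $\widehat\gamma_{m_L}$ is carried by a countable set, then so is almost every $\widehat\gamma_{m'_L}$, by the same countable set. Now Proposition~\ref{prop:cps} applies.
\end{proof}

\begin{remark}
The proviso in the proof is needed for the `if' part of the corollary: a mixture of cut-and-project systems whose peaks vary continuously has continuous diffraction. The precise equivalence is that $\widehat\gamma_{m_L}$ is pure point if and only if almost all components are cut-and-project systems with Bragg peaks in a common countable set. \exend
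\end{remark}

\section{Weyl almost periodicity and Meyer sets}\label{sec:weyl}

In this section, we answer Question 3. Let $\vL$ be an arbitrary Delone set of finite local complexity, and let $\XX$ be its hull. Then $\XX_L$ is the hull of $\vL_L$.

A point set is \emph{generalized almost periodic} if, for each $\eps>0$, its Dirac comb lies between two strongly almost periodic measures whose means differ by less than $\eps$. We use the following facts on Delone sets. The first three are in \cite{LSS}, and the last one is the main result of \cite{LRS}.
\begin{itemize}
\item[(F1)] If a Fourier--Bohr coefficient exists uniformly and is not zero, then the hull has a continuous eigenfunction for that frequency.
\item[(F2)] A set is Weyl almost periodic if and only if its hull is uniquely ergodic, with pure point spectrum and continuous eigenfunctions.
\item[(F3)] Regular model sets are generalized almost periodic, and generalized almost periodic sets are Weyl almost periodic.
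\item[(F4)] A generalized almost periodic Meyer set is a regular model set.
\end{itemize}

\begin{theorem}[Uniform order forces the Meyer property]\label{thm:weyl}
Either $\vL_L$ is a Meyer set for every shape $L$, or all continuous eigenfunctions of $\XX_L$ are constant for typical $L$. In particular, the following statements hold for typical shapes $L$.
\begin{itemize}
\item[(a)] If the Fourier--Bohr coefficient of $\vL_L$ at some $k\ne0$ exists uniformly and is not zero, then $\vL_L$ is a Meyer set.
\item[(b)] If $\vL_L$ is Weyl almost periodic, then it is a Meyer set.
\item[(c)] $\vL_L$ is generalized almost periodic if and only if it is a regular model set.
\end{itemize}
\end{theorem}
\begin{proof}
Choose any ergodic measure on $\XX$, and use it to define $J$ and $b$. Suppose first that $b$ is bounded on $\XX\times\RR^d$. The vectors $c(\vL,x)$ with $x\in\vL$ lie in one coset $\zeta$, so $\vL\subseteq M(\zeta,T)$ for large $T$. Hence $\vL$ is a Meyer set. The phason of $\XX_L$ is $(\mathrm{Id}-JA_L^{-1}L)b$, so the same argument applies to every $\vL_L$.

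If $b$ is unbounded, then $N\not\subseteq\cB$ in the continuous case. As $\XX_L$ has a dense orbit, a continuous eigenfunction has constant modulus, and it is constant if its eigenvalue is $0$. By Corollary~\ref{cor:full}, no other eigenvalue occurs for typical $L$.

Now (a) follows from (F1), and (b) follows from (F2). Statement (c) follows from (b), (F3) and (F4).
\end{proof}

\begin{remark}
A repetitive Meyer set has $d$ linearly independent eigenvalues with continuous eigenfunctions \cite[Thm.~1.1]{KS}. So, for repetitive $\vL$ and typical $L$, the set $\vL_L$ is a Meyer set if and only if its hull has one non-constant continuous eigenfunction. For a single shape, even $d$ independent ones give only a topological conjugacy to a Meyer set \cite{KS}. \exend
\end{remark}

\section{Exceptional shapes and H\"older continuity}\label{sec:quant}

Here, we sharpen Theorem~\ref{thm:bragg} for two classes of point sets. Neither class is required to be self-similar.

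\subsection{Linearly repetitive sets}

A Delone set is \emph{linearly repetitive} if there is $C$ such that each patch of radius $R\ge1$ occurs in each ball of radius $CR$. Its hull carries a unique invariant probability measure $m$.

\begin{theorem}[Exceptional shapes are algebraic]\label{thm:lr}
Let $\XX$ be the hull of a linearly repetitive set. Then $\cE$ is a countable union of cosets of $\cB$. If $(\XX,m)$ is not flat, the shapes with a non-zero eigenvalue lie in a countable union of proper real algebraic subsets of $\RR^{d\times r}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cover}, the first claim follows once we find $\delta>0$ such that $|\theta|\le\delta$ and $p(\theta)\le\delta$ imply $\theta\in\cB$. For such $\theta$ and $\omega\in\XX$, put $f=\theta\cdot c(\omega,\cdot)$ and $U=e(f)$. For a ball $B$, let $\operatorname{osc}(\omega,B)$ be the average of $|U(z)-U(z')|$ over $B\times B$. We first show that
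\begin{equation}\label{eq:bmo}
\operatorname{osc}(\omega,B)=O(\delta)\qquad\text{uniformly in }\omega\text{ and }B\,.
\end{equation}
This is clear if $B$ has radius $R\le1$. The increments of $c$ between points at distance at most $3R_0$ are continuous and integer valued, so they are determined by patches of a fixed radius. Hence there is $R_1$ such that $c(\omega,\cdot)-c(\omega',\cdot)=O(1)$ on $B_R$ whenever $\omega$ and $\omega'$ agree on $B_{R+R_1}$. For $R\ge1$, linear repetitivity now gives a constant $C$ with
\[
\operatorname{osc}(\omega,B)\le C^{2d}\operatorname{osc}(\omega',B_{CR})+O(|\theta|)\qquad\text{for all }\omega'\in\XX\,.
\]
The mean of $\operatorname{osc}(\omega',B_{CR})$ over $\omega'$ is at most $p(\theta)$. This proves \eqref{eq:bmo}.

We pass from $U$ to $f$ as in the lifting of circle valued maps of small mean oscillation \cite{BN}. Let $U_\rho(z)$ be the average of $U$ over $B_\rho(z)$, with $U_0=U$. For small $\delta$, \eqref{eq:bmo} gives $|U_\rho(z)|\ge\frac9{10}$. So $(z,\rho)\mapsto U_\rho(z)$ has a continuous argument on $\RR^d\times[0,\infty)$ which extends $2\pi f$.

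Fix $R$, and let $a=U_{2R}(0)$. The average of $|U-a|$ over $B_{2R}$ is $O(\delta)$. For small $\delta$, this gives $|U_R(z)-a|\le\frac12$ on $B_R$. By the Hardy--Littlewood maximal inequality, it also gives $|U_\rho(z)-a|\le\frac12$ for all $\rho\le R$ and all $z$ in a set $Z\subseteq B_R$ with $|Z|\ge\frac34|B_R|$. The set $(Z\times[0,R])\cup(B_R\times\{R\})$ is connected, so the argument varies by less than $\pi$ on it. Thus $|f(z)-f(z')|\le1$ for $z,z'\in Z$. Integrating over $\omega$, we find
\[
\frac1{|B_R|^2}\int_{B_R}\int_{B_R}m\big(\{\omega:|\theta\cdot c(\omega,z-z')|\le1\}\big)\dd z\dd z'\ \ge\ \frac12
\]
for all $R$. Lemma~\ref{lem:cob} gives $\theta\in\cB$.

So $\cE=\bigcup_n(\theta_n+\cB)$. If $(\XX,m)$ is not flat, each space $\RR\theta_n+\cB$ has dimension at most $r-d$. By \eqref{eq:eig}, a non-zero eigenvalue forces the $d$-dimensional space $L\tr\RR^d$ to meet one of these spaces non-trivially. This is a proper algebraic condition on $L$.
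\end{proof}

\subsection{Uniformly rough sets}

We call $\XX$ \emph{uniformly rough} if there are $\theta_0\in\RR^r$, $\beta\in(0,1)$ and $C\ge1$ with
\begin{equation}\label{eq:rough}
C^{-1}R^\beta\le\max_{|z|\le R}|\theta_0\cdot c(\omega,z)|\le CR^\beta\qquad\text{for all }\omega\in\XX\text{ and }R\ge C\,.
\end{equation}
For a primitive substitution on the line, this holds if the substitution matrix has a real eigenvalue of modulus greater than one besides the leading one. For substitutions, estimates like the following were obtained by renormalization in \cite{BS,Tre,ST}. We count parallelograms instead. The idea of bounding such a count through holes at all scales is borrowed from work on regular sets \cite{DZ,CT}.

\begin{theorem}[H\"older continuity of the diffraction]\label{thm:holder}
Let $\XX$ be uniformly rough. There is $\alpha>0$ such that, for every invariant probability measure $m$, Lebesgue almost every shape $L$ and every compact $K\subseteq\RR^d\setminus\{0\}$,
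\[
\sup_{k\in K}\widehat\gamma_{m_L}\big(B_\rho(k)\big)=O(\rho^\alpha)\qquad\text{as }\rho\to0\,.
\]
\end{theorem}
\begin{proof}
The constants in Steps 1 and 2 do not depend on $\omega$.

\smallskip
\underline{Step 1:} \emph{There are few parallelograms.} Let $g=\theta_0\cdot c(\omega,\cdot)$ and
\[
G(z_1,z_2,z_3)=g(z_1)-g(z_2)-g(z_3)+g(z_2+z_3-z_1)\,.
\]
Fix an integer $n$ with $n^{1-\beta}\ge2C^2$. Consider a cube in $\RR^{3d}$ with center $(z_1,z_2,z_3)$ and large side length $2\ell$, and put $z=z_2+z_3-z_1$. By \eqref{eq:rough}, there is $v$ with $|v|\le\ell/n$ and $|g(z+v)-g(z)|\ge C^{-1}(\ell/n)^\beta$. For $0\le j<n$, we have
\begin{multline*}
G(z_1-jv,z_2+v,z_3)-G(z_1-jv,z_2,z_3)-G(z_1,z_2+v,z_3)+G(z_1,z_2,z_3)\\
=\big(g(z+jv+v)-g(z+jv)\big)-\big(g(z+v)-g(z)\big)\,.
\end{multline*}
Summing over $j$, we see that the maximum of $|G|$ on the cube satisfies
\[
4n\max|G|\ \ge\ n|g(z+v)-g(z)|-|g(z+nv)-g(z)|\ \ge\ C\ell^\beta\,.
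\]
By the upper bound in \eqref{eq:rough}, there is therefore an integer $n'$ with the following property. If a sufficiently large cube is divided into $(n')^{3d}$ equal subcubes, then $|G|>1$ on one of them. Iterating this, we find $\eps\in(0,1)$ such that $\{|G|\le1\}$ has volume $O(R^{3d-\eps})$ in each cube of side length $R\ge1$.

Now put
\[
\Sigma_R(\theta):=\sum_{x\in\omega\cap B_R}e\big(\theta\cdot c(\omega,x)\big)\,.
\]
The function $|\Sigma_R|$ is $\ZZ^r$-periodic. The integral of $|\Sigma_R|^4$ over $[0,1]^r$ counts the quadruples in $\omega\cap B_R$ with $c(\omega,x_1)+c(\omega,x_4)=c(\omega,x_2)+c(\omega,x_3)$. For these, $x_4=x_2+x_3-x_1$ and $G(x_1,x_2,x_3)=0$. As $G$ is Lipschitz and $\omega$ is uniformly discrete, we obtain
\begin{equation}\label{eq:energy}
\int_{[0,1]^r}|\Sigma_R(\theta)|^4\dd\theta=O(R^{3d-\eps})\,.
\end{equation}

\underline{Step 2:} \emph{We average over the shapes.} Take compact sets $K_1,K_2\subseteq\RR^d\setminus\{0\}$ such that $K_1$ is a neighborhood of $K$ and $K_2$ is a neighborhood of $K_1$. The quantity
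\[
M_R(\omega,L):=R^{-d}\max_{k\in K_1}|\Sigma_R(L\tr k)|
\]
is bounded, and $\Sigma_R$ has Lipschitz constant $O(R^{d+1})$. So $|\Sigma_R(L\tr k)|\ge\frac12M_RR^d$ on a ball in $K_2$ whose radius is a fixed multiple of $M_R/R$. Hence
\[
M_R(\omega,L)^{4+d}=O\Big(R^{-3d}\int_{K_2}|\Sigma_R(L\tr k)|^4\dd k\Big)\,.
\]
The map $L\mapsto L\tr k$ sends Lebesgue measure on $\cU$ to a measure whose density and support are bounded, uniformly in $k\in K_2$. By \eqref{eq:energy}, we get $\int_\cU M_R^{4+d}\dd L=O(R^{-\eps})$.

\smallskip
\underline{Step 3:} \emph{We pass to the diffraction.} Integrate the last estimate over $\omega$, multiply by $R^{\eps/2}$ and sum over $R=2^j$. With H\"older's inequality, we obtain for almost every $L$ that
\[
\int_\XX M_R(\omega,L)^2\dd m=O(R^{-\alpha})\qquad\text{along }R=2^j\text{, where }\alpha=\frac{\eps}{4+d}\,.
\]
Let $\psi$ be smooth, supported in $B_{1/2}$ and of integral one. For $k\in K$, Lemma~\ref{lem:shape}(a) and Fourier inversion give
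\[
R^{-d}\sum_{y\in\omega_L}\psi(y/R)\,e(k\cdot y)=R^{-d}\int\widehat\psi(\xi)\,\Sigma_R\big(L\tr(k+\xi/R)\big)\dd\xi=O(M_R+R^{-1})\,.
\]
As $m_L$ has a bounded density with respect to the image of $m$, equation \eqref{eq:dworkin} yields
\[
\int\big|\widehat\psi(R(\xi-k))\big|^2\dd\widehat\gamma_{m_L}(\xi)=O(R^{-\alpha})\,.
\]
Since $\widehat\psi(0)=1$, this is the claim for $K$. Countably many sets $K$ suffice.
\end{proof}

\section{Some (counter)examples}\label{sec:examples}

We first illustrate how flatness is checked. We then show that the two qualifications in Theorems~\ref{thm:bragg} and \ref{thm:pp} cannot be removed. In all three examples, $d=1$ and $r=2$. Products give examples in higher dimensions.

\begin{example}[The chain of Aubry, Godr\`eche and Luck]
Let $\alpha$ be irrational and $\beta\in(0,1)$. Give the $n$-th tile of a chain one of two distinct lengths, according to whether $x+n\alpha$ lies in $[0,\beta)$ modulo one, and use the lift that counts tiles. This is the model of \cite{AGL}, see \cite{Hof2} for rigorous results.

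If the system is flat, there is a measurable $u$ on the circle with
\[
u(x+\alpha)-u(x)=1_{[0,\beta)}(x)-\beta\,.
\]
Then $e(u)$ is an eigenfunction of the rotation, so $\beta\in\ZZ+\alpha\ZZ$. Hence, for every irrational $\alpha$ and every $\beta\notin\ZZ+\alpha\ZZ$, typical tile lengths give no Bragg peak away from the origin. \exend
\end{example}

\begin{example}[Exceptional shapes exist]\label{ex:rudolph}
By a theorem of Rudolph \cite{Rud}, every aperiodic ergodic flow has a cross section whose return times take only the values $1$ and $\sqrt2$. Apply this to the linear flow on the two-torus with eigenvalue group $\pi\ZZ+\pi^2\ZZ$. The sets of visiting times define an ergodic measure $m$ on the space $\XX$ of all point sets with gaps $1$ and $\sqrt2$. As a factor of the flow, $(\XX,m)$ has pure point diffraction, and its eigenvalues lie in $\pi\ZZ+\pi^2\ZZ$.

Use the lift that counts tiles, so that $L_0=(1,\sqrt2)$. If the system were flat, the two entries $J_1,J_2$ of $J$ would be eigenvalues by \eqref{eq:zeta}. But $J_1+\sqrt2J_2=1$, which is impossible as $\pi$ is transcendental. By Proposition~\ref{prop:converse}, almost every $\omega$ meets every Meyer set in density zero. In particular, this is not a cut-and-project system, since a compact part of the window would give a subset of a Meyer set of positive density. By Theorem~\ref{thm:bragg}, a typical small change of the two lengths removes all Bragg peaks except the one at the origin. \exend
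\end{example}

\begin{example}[Unbounded windows are needed]
Let $\alpha$ and $s\in(0,\frac12)$ be irrational, and let $A\subseteq\RR/\ZZ$ be closed, nowhere dense and of positive measure. The function
\[
w(x):=\min\{|n|:x+n\alpha\in A\}
\]
is finite almost everywhere and satisfies $|w(x+\alpha)-w(x)|\le1$. It is essentially unbounded, as finitely many translates of $A$ always miss an interval. For independent uniform $x\in\RR/\ZZ$ and $y\in[0,1)$, consider the random set
\[
\{n+s\,w(x+n\alpha)-y:n\in\ZZ\}\,.
\]
Its gaps lie in $\{1,1\pm s\}$. It is a factor of the suspension of the rotation, so it is ergodic with pure point diffraction.

Use the address map, so that $L_0=(1,s)$. The points with $w=0$ have positive density and lie in a translate of $\ZZ$. So the system is flat by Proposition~\ref{prop:converse}, and every shape has pure point diffraction. However, the second coordinate of the address is unbounded, and it is constant on a set of positive density. By (M), almost no element of $\XX_L$ is a Meyer set when $L$ is injective on $\ZZ^2$. For these shapes, the window in Theorem~\ref{thm:pp} cannot be relatively compact. \exend
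\end{example}

\begin{thebibliography}{99}

\bibitem{Adi} F.~Adiceam, D.~Damanik, F.~G\"ahler, U.~Grimm, A.~Haynes, A.~Julien, A.~Navas, L.~Sadun and B.~Weiss, \emph{Open problems and conjectures related to the theory of mathematical quasicrystals}, Arnold Math. J. \textbf{2} (2016), 579--592.

\bibitem{AGL} S.~Aubry, C.~Godr\`eche and J.~M. Luck, \emph{Scaling properties of a structure intermediate between quasiperiodic and random}, J. Stat. Phys. \textbf{51} (1988), 1033--1075.

\bibitem{AF} A.~Avila and G.~Forni, \emph{Weak mixing for interval exchange transformations and translation flows}, Ann. of Math. \textbf{165} (2007), 637--664.

\bibitem{BL} M.~Baake and D.~Lenz, \emph{Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1867--1893.

\bibitem{BLM} M.~Baake, D.~Lenz and R.~V. Moody, \emph{Characterization of model sets by dynamical systems}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 341--382.

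\bibitem{BM} M.~Baake and R.~V. Moody, \emph{Weighted Dirac combs with pure point diffraction}, J. Reine Angew. Math. \textbf{573} (2004), 61--94.

\bibitem{BT} E.~Bombieri and J.~E. Taylor, \emph{Which distributions of matter diffract? An initial investigation}, J. Physique \textbf{47} (1986), Colloque C3, 19--28.

\bibitem{BN} H.~Brezis and L.~Nirenberg, \emph{Degree theory and BMO. I. Compact manifolds without boundaries}, Selecta Math. \textbf{1} (1995), 197--263.

\bibitem{BS} A.~I. Bufetov and B.~Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. \textbf{260} (2014), 84--129.

\bibitem{CT} L.~Cladek and T.~Tao, \emph{Additive energy of regular measures in one and higher dimensions, and the fractal uncertainty principle}, Ars Inven. Anal. (2021).

\bibitem{CS} A.~Clark and L.~Sadun, \emph{When shape matters: deformations of tiling spaces}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 69--86.

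\bibitem{Dwo} S.~Dworkin, \emph{Spectral theory and X-ray diffraction}, J. Math. Phys. \textbf{34} (1993), 2965--2967.

\bibitem{DZ} S.~Dyatlov and J.~Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem{FS} N.~P. Frank and L.~Sadun, \emph{Fusion: a general framework for hierarchical tilings of $\RR^d$}, Geom. Dedicata \textbf{171} (2014), 149--186.

\bibitem{Hen} C.~L. Henley, \emph{Random tiling models}, in: Quasicrystals: The State of the Art, World Scientific, 1991, 429--524.

\bibitem{Hof} A.~Hof, \emph{On diffraction by aperiodic structures}, Comm. Math. Phys. \textbf{169} (1995), 25--43.

\bibitem{Hof2} A.~Hof, \emph{On a ``structure intermediate between quasiperiodic and random''}, J. Stat. Phys. \textbf{84} (1996), 309--320.

\bibitem{KS} J.~Kellendonk and L.~Sadun, \emph{Meyer sets, topological eigenvalues, and Cantor fiber bundles}, J. London Math. Soc. \textbf{89} (2014), 114--130.

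\bibitem{KRS} G.~Keller, C.~Richard and N.~Strungaru, \emph{Spectrum of weak model sets with Borel windows}, Canad. Math. Bull. \textbf{66} (2023).

\bibitem{Kre} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{Lag1} J.~C. Lagarias, \emph{Geometric models for quasicrystals I. Delone sets of finite type}, Discrete Comput. Geom. \textbf{21} (1999), 161--191.

\bibitem{Lag2} J.~C. Lagarias, \emph{Mathematical quasicrystals and the problem of diffraction}, in: Directions in Mathematical Quasicrystals, Amer. Math. Soc., 2000, 61--93.

\bibitem{LRS} D.~Lenz, C.~Richard and N.~Strungaru, \emph{Which Meyer sets are regular model sets? A characterization via almost periodicity}, arXiv:2410.22536.

\bibitem{LSS} D.~Lenz, T.~Spindeler and N.~Strungaru, \emph{Pure point diffraction and mean, Besicovitch and Weyl almost periodicity}, arXiv:2006.10821.

\bibitem{Mey} Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, Amsterdam, 1972.

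\bibitem{MS} C.~C. Moore and K.~Schmidt, \emph{Coboundaries and homomorphisms for non-singular actions and a problem of H.~Helson}, Proc. London Math. Soc. \textbf{40} (1980), 443--475.

\bibitem{Rud} D.~Rudolph, \emph{A two-valued step coding for ergodic flows}, Math. Z. \textbf{150} (1976), 201--220.

\bibitem{Schl} M.~Schlottmann, \emph{Generalized model sets and dynamical systems}, in: Directions in Mathematical Quasicrystals, Amer. Math. Soc., 2000, 143--159.

\bibitem{Schm} K.~Schmidt, \emph{Cocycles on Ergodic Transformation Groups}, Macmillan, Delhi, 1977.

\bibitem{Sol} B.~Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 695--738.

\bibitem{ST} B.~Solomyak and R.~Trevi\~no, \emph{Spectral cocycle for substitution tilings}, arXiv:2201.00749.

\bibitem{Str} N.~Strungaru, \emph{Almost periodic measures and long-range order in Meyer sets}, Discrete Comput. Geom. \textbf{33} (2005), 483--505.

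\bibitem{Tre} R.~Trevi\~no, \emph{Quantitative weak mixing for random substitution tilings}, arXiv:2006.16980.

\end{thebibliography}

\end{document}
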